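# Computing All-Pairs Shortest Paths by Truncating Adjacency Lists

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the run-time bounds of Planken, de Weerdt, and van der Krogt (2012) for all-pairs shortest paths in directed graphs with arbitrary real weights. The strongest of these is $\mathcal O(nw_d^2+n^2s_d)$, where $w_d$ is the width induced by a vertex ordering $d$ and $s_d$ is the size of the largest minimal separator of the resulting chordal graph. The original proof first enforces partial path consistency and then recurses over a clique tree. We show that it suffices to cut each sorted list of lower-numbered neighbours down to at most $s_d+1$ entries: the shortened lists of two non-adjacent vertices together separate them. The proof uses no clique tree, no reordering of the vertices and no theorem about chordal graphs.

## 1. Introduction

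The all-pairs shortest paths (APSP) problem asks for the distance matrix of a weighted directed graph. In planning and scheduling it arises as the task of finding the tightest constraints implied by a Simple Temporal Network (Dechter, Meiri, & Pearl, 1991), where negative weights occur naturally. For $n$ vertices and $m$ edges, the textbook algorithms take $\mathcal O(n^3)$ or $\mathcal O(nm+n^2\log n)$ time.

Planken, de Weerdt, and van der Krogt (2012) obtained better bounds for tree-like graphs. Suppose that eliminating the vertices along an ordering $d$ yields a chordal graph with $m_c$ edges, induced width $w_d$ and largest minimal separator of size $s_d\le w_d$. Their Snowball algorithm solves APSP in $\mathcal O(nm_c)\subseteq\mathcal O(n^2w_d)$ time (their Theorem 3), and a second algorithm achieves $\mathcal O(nw_d^2+n^2s_d)$ (their Theorem 6). We call the latter the *separator bound*.

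The first result is elementary, but the proof of the separator bound draws on considerably more. It relies on the correctness of the P³C algorithm (Planken, de Weerdt, & van der Krogt, 2008) and on five cited properties of clique trees. These include a linear-time construction and the correspondence between tree edges and minimal separators. Two lemmas then establish an invariant for a recursive traversal of the tree.

In this paper we reach the separator bound without any of these. All we use about separators is that a set separating two vertices contains their common neighbours. Our algorithm is a small modification of Snowball that replaces the clique-tree algorithm. It has the same input, output and time bound, for every vertex ordering, and it also detects negative cycles.

Section 2 proves the classical facts we need about vertex elimination. Section 3 derives Snowball from them and then gives the new argument, which consists of Lemmas 3 and 4. Section 4 compares it with earlier work.

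## 2. Preliminaries

Let $G$ be a directed graph with real weights and without loops or parallel arcs. We name its vertices $1,\dots,n$ according to the ordering $d$. Like Planken et al. (2012), we assume that $G$ is connected when directions are ignored, and we take $n\ge2$.¹ If $G$ has no negative cycle, $\delta(u,v)$ denotes the distance from $u$ to $v$, which is $\infty$ if there is no path. Additions and comparisons take constant time, and $\min\varnothing=\infty$.

> ¹ Connectivity serves only to absorb a term $\mathcal O(n^2)$, the size of the output. With this term added to the bounds, our proofs apply to all graphs.

### 2.1 Directed Path Consistency

Both algorithms below begin with the elimination procedure DPC of Dechter et al. (1991). Our version, Algorithm 1, also updates the diagonal, which is where negative cycles show up.

**Algorithm 1:** DPC
**Input:** Weighted directed graph $G$; vertex ordering $d$
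**Output:** Graph $H$, weights $w$ and lists $N_k$, or INCONSISTENT

```
1  H ← the undirected graph underlying G
2  ∀i,j: w(i→j) ← 0 if i = j, else the weight of arc i→j (∞ if absent)
3  for k ← n down to 1 do
4      N_k ← the neighbours j < k of k in H, in increasing order
5      forall i, j ∈ N_k, including i = j, do
6          w(i→j) ← min{ w(i→j), w(i→k) + w(k→j) }
7          if i ≠ j then add the edge {i,j} to H
8  return INCONSISTENT if some w(v→v) < 0, else (H, w, N)
```

From now on, $H$ and $w_{i\to j}$ denote the final graph and weights, and *adjacent* means adjacent in $H$. The *induced width* is $w_d=\max_k|N_k|$, and $H$ has $m_c=\sum_k|N_k|\le nw_d$ edges. With $H$ and the weights stored as matrices, DPC takes $\mathcal O(n^2+\sum_k|N_k|^2)$ time. Scanning row $k$ produces $N_k$ already sorted.

No edge or weight at vertex $k$ changes once iteration $k$ has begun. So $N_k$ lists all lower neighbours of $k$ in the final graph, and the following can be read off the pseudocode.

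**Property 1.** *If $i,j\in N_k$, then $i$ and $j$ are equal or adjacent, and $w_{i\to j}\le w_{i\to k}+w_{k\to j}$.*

**Property 2.** *No weight exceeds its initial value, and every finite $w_{i\to j}$ is the weight of a walk from $i$ to $j$ in $G$.*

### 2.2 Shortening Paths to Valleys

The purpose of elimination is to give shortest paths a simple shape.

**Definition 1.** *A* valley *is a path in $H$ whose vertices first decrease and then increase. Either of these two slopes may have no edges. Paths in $H$ are weighted by $w$.*

**Proposition 1.** *DPC returns INCONSISTENT exactly when $G$ has a negative cycle. If $G$ has none, then every path from $u$ to $v$ in $H$ weighs at least $\delta(u,v)$, and if $\delta(u,v)$ is finite, some valley from $u$ to $v$ has exactly this weight.*

*Proof.* Any path or cycle of $G$ can be followed in $H$, and by Property 2 it weighs no more there. Suppose that a vertex $k$ on it is higher than both its predecessor $i$ and its successor $j$. Then $i,j\in N_k$, so by Property 1 we can replace $i\to k\to j$ by $i\to j$ without increasing the weight.

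Applied repeatedly to the highest vertex of a cycle, this step leaves a loop $v\to v$. A negative cycle therefore forces some $w_{v\to v}<0$. Conversely, a negative $w_{v\to v}$ is the weight of a closed walk in $G$, and that walk contains a negative cycle.

If there is no negative cycle, the lower bound on paths in $H$ follows from Property 2. Applying the replacement step to a shortest path of $G$ for as long as possible leaves a valley that attains it. ∎

## 3. All-Pairs Shortest Paths

After DPC, we fill in the distance matrix one vertex at a time, from $1$ to $n$. We first do so with the full lists $N_k$, and then show how much of each list can be ignored.

### 3.1 The Snowball Algorithm

Assume that $G$ has no negative cycle, and let $i<k$. Then

$$
\delta(i,k)=\min_{j\in N_k}\{\delta(i,j)+w_{j\to k}\},\qquad
\delta(k,i)=\min_{j\in N_k}\{w_{k\to j}+\delta(j,i)\}. \tag{1}
$$

Indeed, no term of the first minimum is below $\delta(i,k)$, because $w_{j\to k}\ge\delta(j,k)$. If $\delta(i,k)$ is finite, take a valley of that weight from $i$ to $k$. Since $i<k$, its last step $j\to k$ goes up, so $j\in N_k$. The part before this step weighs at least $\delta(i,j)$, so the term for $j$ is at most $\delta(i,k)$. The second identity is symmetric.

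Snowball (Planken et al., 2012, Algorithm 4) runs DPC, sets the diagonal of the distance matrix to zero, and evaluates (1) for $k=1,\dots,n$ and all $i<k$.

**Theorem 2.** *Snowball computes all distances, or reports a negative cycle, in $\mathcal O(nm_c)\subseteq\mathcal O(n^2w_d)$ time.*

*Proof.* Negative cycles are handled by Proposition 1. The right-hand sides of (1) involve only distances between vertices below $k$, which are known by induction. Vertex $k$ costs $\mathcal O(n+n|N_k|)$ time, including its share of DPC, and $\sum_k|N_k|=m_c\ge n-1$. ∎

Two special cases follow by choosing the ordering. For a chordal graph, an ordering for which DPC adds no edges can be found in linear time (Tarjan & Yannakakis, 1984), giving $\mathcal O(nm)$. For graphs of treewidth at most a fixed constant, an ordering of constant induced width can be found in linear time (Bodlaender, 1996), giving $\mathcal O(n^2)$.

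### 3.2 Attaining the Separator Bound by Truncation

Evaluating (1) for adjacent pairs takes only $\mathcal O(nw_d^2)$ time in total. It remains to handle each non-adjacent pair in $\mathcal O(s_d+1)$ time.

**Definition 2.** *For non-adjacent vertices $u\ne v$, a* $u$–$v$ separator *is a set of other vertices that meets every path from $u$ to $v$ in $H$. A* minimal separator *is an inclusion-minimal $u$–$v$ separator for some such pair.² We write $s_d$ for the largest size of a minimal separator, with $s_d=0$ if $H$ is complete.*

> ² Read literally, Definition 4 of Planken et al. (2012) admits only sets of which no proper subset disconnects the graph. Their Property 4, and hence their run-time analysis, requires the standard notion given here.

The algorithm does not need to know $s_d$. It uses a threshold found by scanning the lists.

**Definition 3.** *For non-adjacent $h<k$, let $c(h,k)$ be the length of the longest initial segment of $N_k$ that consists of neighbours of $h$. Let $t$ be the least positive integer exceeding every $c(h,k)$. The* truncated list *$S_k$ consists of the $t$ lowest vertices of $N_k$, or of all of $N_k$ if $|N_k|<t$.*

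The vertices counted by $c(h,k)$ are common neighbours of $h$ and $k$, so they belong to every $h$–$k$ separator. This gives the first property below. The second restates the choice of $t$.

**Property 3.** *$t\le s_d+1$.*

**Property 4.** *If $|S_k|=t$ and a vertex $h<k$ is adjacent to all of $S_k$, then $h\in N_k$.*

Algorithm 2 treats adjacent pairs as Snowball does. For a non-adjacent pair $i,k$, it tries only the intermediate vertices in $S_i\cup S_k$.

**Algorithm 2:** Truncated–Snowball
**Input:** Weighted directed graph $G$; vertex ordering $d$
**Output:** Distance matrix $D$, or INCONSISTENT

```
 1  run DPC(G, d), and stop if it returns INCONSISTENT
 2  compute t and the lists S_k as in Definition 3
 3  for k ← 1 to n do
 4      D[k][k] ← 0
 5      forall i ∈ N_k do
 6          D[i][k] ← min{ D[i][j] + w(j→k) : j ∈ N_k }
 7          D[k][i] ← min{ w(k→j) + D[j][i] : j ∈ N_k }
 8      for i ← 1 to k−1 with i ∉ N_k do
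 9          D[i][k] ← min{ D[i][j] + D[j][k] : j ∈ S_i ∪ S_k }
10          D[k][i] ← min{ D[k][j] + D[j][i] : j ∈ S_i ∪ S_k }
11  return D
```

Correctness rests on one observation: stepping down to a neighbour outside the truncated list does not change the truncated list.

**Lemma 3.** *If $j\in N_k\setminus S_k$, then $|S_k|=t$ and $S_j=S_k$.*

*Proof.* Since $j$ was cut off, $S_k$ has $t$ vertices, all lower than $j$. They are adjacent to $j$ by Property 1, so $S_k\subseteq N_j$. By Property 1 again, any other vertex of $N_j$ is adjacent to all of $S_k$, and so lies in $N_k$ by Property 4. Thus

$$S_k\subseteq N_j\subseteq N_k,$$

and the $t$ lowest vertices of $N_k$ are also the $t$ lowest of $N_j$. ∎

We now apply this to both slopes of a valley.

**Lemma 4.** *If $i<k$ are non-adjacent, every valley between them contains a vertex of $S_i\cup S_k$.*

*Proof.* Suppose that a valley avoids $S_i\cup S_k$, and let $b$ be its lowest vertex. Walk down from $k$ to $b$. There is at least one step, since $b\le i<k$, and no step lands in $S_k$. Lemma 3, applied to each step in turn, gives $|S_k|=t$ and $S_b=S_k$. Walking down from $i$ likewise gives $S_b=S_i$, trivially so if $b=i$. Hence $S_k=S_i\subseteq N_i$. By Property 4, $i$ is then adjacent to $k$, a contradiction. ∎

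Both lists are needed. If $H$ consists of the clique $\{1,2,3,5\}$ and the edge $\{3,4\}$, then $t=2$, and the valley $4\to3\to5$ meets $S_4=\{3\}$ but avoids $S_5=\{1,2\}$.

The separator bound now follows.

**Theorem 5.** *For every vertex ordering $d$, Algorithm 2 (Truncated–Snowball) computes all distances, or reports a negative cycle, in $\mathcal O(nw_d^2+n^2s_d)$ time. Its run time is also $\mathcal O(nm_c)$.*

*Proof.* For correctness, Proposition 1 lets us assume that there is no negative cycle. For non-adjacent $i<k$ we have

$$\delta(i,k)=\min_{j\in S_i\cup S_k}\{\delta(i,j)+\delta(j,k)\}. \tag{2}$$

No term is below $\delta(i,k)$, by the triangle inequality. If $\delta(i,k)$ is finite, a valley of that weight contains some $j\in S_i\cup S_k$ by Lemma 4, and splitting it at $j$ shows that $\delta(i,j)+\delta(j,k)\le\delta(i,k)$. The same argument applies to $\delta(k,i)$.

By (1) and (2), every assignment to $D$ is correct provided that the entries it reads are. So it suffices to check that each entry is written before it is read. In iteration $k$, entries with both indices below $k$ come from earlier iterations. The only others read are $D[j][k]$ and $D[k][j]$ in lines 9 and 10. These have already been written, because $j\in N_k$ or $j<i$.

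For the run time, DPC and lines 5–7 together take $\mathcal O(n^2+\sum_k|N_k|^2)$. For non-adjacent $i<k$, we find $c(i,k)$ by scanning $N_k$ until it ends or we meet a non-neighbour of $i$. Since $c(i,k)<t$, this takes at most $\min\{t,|N_k|\}=|S_k|$ adjacency tests. Lines 9 and 10 spend $\mathcal O(1+|S_i|+|S_k|)$ time on the pair. The total is therefore

$$\mathcal O\Big(n^2+\sum_k|N_k|^2+n\sum_k|S_k|\Big). \tag{3}$$

By Property 3, this is $\mathcal O(n^2+nw_d^2+n^2s_d)$. The first term can be dropped because $H$ is connected: either $H$ is complete and $w_d=n-1$, or $s_d\ge1$. Finally, $|S_k|\le|N_k|<n$ and $m_c\ge n-1$ show that (3) is also $\mathcal O(nm_c)$. ∎

## 4. Related Work

The bounds proved here, the Snowball algorithm, and the idea of treating adjacent pairs separately while routing all others through small separators are due to Planken et al. (2012). Theirs is the only earlier proof of the separator bound that we know of. Table 1 compares the two arguments from the point where DPC has finished.

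Table 1: Ingredients of the two proofs of the separator bound

| Task | Planken et al. (2012) | This paper |
|---|---|---|
| Adjacent pairs | P³C (cited) | Identity (1) |
| Finding separators | Clique-tree construction (cited) | First $t$ entries of each list |
| Showing that they separate | Clique-tree properties (cited) | Lemmas 3 and 4 |
| Bounding their size | Tree edges give minimal separators (cited) | Common neighbours |
| Order of evaluation | Tree recursion, with two lemmas | The given ordering |

We claim no novelty for Sections 2 and 3.1. Solving path problems by elimination and back substitution goes back to Carré (1971) and Backhouse and Carré (1975). Samuelson, Kadosh, and Fairbanks (2026) give a recent implementation over semirings, organised around clique trees. Valleys underlie the algorithm of Chleq (1995), and with the order reversed they are the up-down paths of contraction hierarchies (Geisberger, Sanders, Schultes, & Delling, 2008; Dibbelt, Strasser, & Wagner, 2016). The shortcutting argument in Proposition 1 is standard in that literature (Bläsius, Buchhold, Wagner, Zeitz, & Zündorf, 2025). Lines 5–7 of Algorithm 2 are essentially P³C.

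It is also well known that the separators of a chordal graph can be extracted from the lists $N_k$. One can renumber the vertices by maximum cardinality search (Blair & Peyton, 1993; Kumar & Veni Madhavan, 1998), or group vertices with nested lists into supernodes (Lewis, Peyton, & Pothen, 1989). The inclusion $N_j\subseteq N_k$ in Lemma 3 is an instance of this nesting. Either method could replace the recursion in the original proof, but one would still have to prove that it delivers the cliques and separators in a suitable order. Taking the union of two truncated lists avoids that step, since the union need not be a minimal separator or a clique.

Bounding the number of common neighbours of non-adjacent vertices is the $c$-closure condition of Fox, Roughgarden, Seshadhri, Wei, and Wein (2020). Property 4 is a weakening of it that is cheap to test. Minimising over a small separator for each pair is also the basis of distance indices built on tree decompositions (Ouyang et al., 2018; Chen, Fu, Jiang, Lo, & Zhang, 2021). We are not aware of an earlier statement of Lemma 4 or of Algorithm 2.

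## 5. Conclusions and Future Work

We have shown that one sweep along the given ordering solves APSP within both $\mathcal O(nm_c)$ and $\mathcal O(nw_d^2+n^2s_d)$ time. The reason is that a valley avoiding the truncated lists of its two ends forces those lists to be equal and full, which makes the ends adjacent.

Planken et al. (2012) found their clique-tree algorithm slower than Snowball in practice and attributed this to its bookkeeping. Algorithm 2 needs only one integer beyond Snowball's data, since each $S_k$ is a prefix of $N_k$. On the other hand, it must compute that integer, and it inspects two lists for each non-adjacent pair. We have not run experiments, and whether it is faster in practice remains open.
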